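\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\rP}{{\rm P}}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bS}{{\boldsymbol\Sigma}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\hth}{\hat\theta}
\allowdisplaybreaks

\title{The rescaled Wilks theorem for high dimensional logistic regression with general covariates, with applications}
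\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider logistic regression with $n$ observations and $p$ covariates, where $p/n\to\kappa>0$. For Gaussian covariates, Sur, Chen, Cand\`es and Zhao showed that the likelihood ratio statistic converges to a multiple of a chi-square variable. They observed numerically that the same limit holds for other covariates. We prove this for general covariates $x=\bT z$, where $\bT$ is any $p\times m$ matrix of rank $p$, $m$ is arbitrary, and $z$ has independent sub-Gaussian entries, which may be discrete and skewed. The result holds for the unpenalized estimator in the whole region where the Gaussian maximum likelihood estimator exists, provided that no single entry of $z$ has a large effect on the response. We also obtain the asymptotic normality of contrasts and the local power of the test. We then apply the method to testing all coefficients simultaneously.
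\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Logistic regression is the standard model for a binary response. Its $p$-values usually come from the theorem of \cite{wilks}: twice the log-likelihood ratio for $d$ restrictions is asymptotically $\chi^2_d$. That theorem concerns a fixed number $p$ of covariates. When $p$ is comparable with the sample size $n$, the maximum likelihood estimator (MLE) is biased, its variance exceeds the classical prediction, and the $\chi^2$ calibration rejects too often \citep{sc}. A corrected theory exists, but it was proved for Gaussian covariates. The covariates met in practice, such as genotypes, are often discrete, skewed and correlated.

A similar gap has been closed in random matrix theory. \cite{lyz} proved a central limit theorem for linear spectral statistics of $n^{-1}\bT_1{\bf X}\bT_2{\bf X}^*\bT_1^*$, where $\bf X$ may have arbitrarily many rows and columns. They reduce the Gaussian case to a known one by a rotation. They then compare a smooth function of the statistic with its Gaussian counterpart, by interpolation and Taylor expansion in single entries of $\bf X$. Their entries carry weights such as the column norms of $\bT_1$, whose squares sum to $O(n)$, so the size of $\bf X$ plays no role. In this paper we carry that plan over to a statistic defined by a convex optimization problem.

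\subsection{Some earlier results}
For Gaussian covariates, \cite{cs} found the boundary in $\kappa=\lim p/n$ for the existence of the MLE. Under the global null, \cite{scc} proved that the likelihood ratio statistic converges to a multiple of $\chi^2$. \cite{sc} extended this to nonzero signals and described the bias and variance of the MLE. \cite{zsc} allowed an arbitrary covariance matrix. The last three papers report simulations with non-Gaussian covariates in which the limits remain accurate, and leave the proof open.

Much has since been proved about universality at leading order. \cite{ms} treat the training and test errors of empirical risk minimization, \cite{hs} treat regularized linear regression, and \cite{mha} treat the risk of logistic regression with dependent data. The closest work is \cite{han}. For designs with independent entries, it proves entrywise universality for regularized least squares, and universality of averages over the coordinates for regularized logistic regression. Regularized estimators with non-Gaussian data are further studied by \cite{yltl} and \cite{zltl}. For linear models, see also \cite{ek} and \cite{lbe}.

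The likelihood ratio statistic requires a finer accuracy than the training error. It is a difference of order one between two optimal values of order $n$. Likewise, a single contrast of the MLE fluctuates on the scale $n^{-1/2}$, and for correlated covariates its law cannot be read from averages over coordinates. To our knowledge, the rescaled Wilks theorem has not been proved for discrete covariates, even independent ones.

\subsection{Model definition and main results}
Let $\rho(t)=\log(1+e^t)$. Let $X,Z$ be independent standard normal variables, and let $Y=\pm1$ satisfy $\rP(Y=y\mid X,Z)=\rho'(y\gamma X)$. The existence boundary of \cite{cs} is
\[
\kappa_0(\gamma)=\min_{t\in\R}\E(Z-tYX)_+^2\le 1/2 .
\]

\begin{definition}\label{def}
The pairs $(x_i,y_i)$, $1\le i\le n$, follow the \emph{general logistic model} if the following hold.
\begin{itemize}
\item[(a)] The variables $z_{ij}$, $i\le n$, $j\le m$, are real and independent, with mean $0$, variance $1$ and $\E\exp(z_{ij}^2/K^2)\le2$ for a constant $K\ge 2$. Their laws may differ.
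\item[(b)] $x_i=\bT z_i$, where $z_i=(z_{i1},\dots,z_{im})^\top$ and $\bT$ is a nonrandom $p\times m$ matrix of rank $p$. We write $\bS=\bT\bT^\top$.
\item[(c)] The pairs $(z_i,y_i)$ are independent, and $\rP(y_i=y\mid z_i)=\rho'(y\,x_i^\top\beta)$ for $y=\pm1$.
\item[(d)] $\beta^\top\bS\beta\to\gamma^2$, where either $\gamma>0$ or $\beta=0$ for all $n$, and $p/n\to\kappa\in(0,\kappa_0(\gamma))$.
\item[(e)] $\omega_n:=\|\bT^\top\beta\|_\infty\le n^{-1/4-\delta}$ for some fixed $\delta>0$.
\end{itemize}
\end{definition}

The limits involve the constants $(\alpha_\star,\sigma_\star,\lambda_\star)$ of \cite{sc}, which depend only on $(\kappa,\gamma)$. They solve
\begin{equation}\label{system}
\kappa^2\sigma^2=2\lambda^2\E\big[\rho'(Q_1)\rho'(\xi)^2\big],\qquad
\E\big[\rho'(Q_1)Q_1\rho'(\xi)\big]=0,\qquad
1-\kappa=\E\frac{2\rho'(Q_1)}{1+\lambda\rho''(\xi)} .
\end{equation}
Here $Q_1=\gamma X$, $Q_2=-\alpha\gamma X+\sqrt\kappa\,\sigma Z$, and $\xi$ is the solution of $\xi+\lambda\rho'(\xi)=Q_2$. If $\beta=0$, the second equation is void and we put $\alpha_\star=0$.

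Let $\mathcal L(\cdot)$ be the log-likelihood and $\hat\beta$ the MLE. Fix $d$, and let $\bA$ be a nonrandom $d\times p$ matrix of rank $d$. The likelihood ratio statistic for the hypothesis $\bA\beta=0$ is
\[
\Lambda_n=2\Big(\sup_{\beta'}\mathcal L(\beta')-\sup_{\bA\beta'=0}\mathcal L(\beta')\Big).
\]

\begin{thm}\label{main}
Assume (a)--(e), and suppose that $\sqrt n(\bA\bS^{-1}\bA^\top)^{-1/2}\bA\beta\to\mu\in\R^d$. Then:
\begin{itemize}
\item[(i)] The MLE exists and is unique with probability tending to one, and
$(\hat\beta-\alpha_\star\beta)^\top\bS(\hat\beta-\alpha_\star\beta)\to\kappa\sigma_\star^2$ in probability.
\item[(ii)] $\sqrt n(\bA\bS^{-1}\bA^\top)^{-1/2}\bA(\hat\beta-\alpha_\star\beta)\xrightarrow{d}N(0,\sigma_\star^2\bI_d)$.
\item[(iii)] With $\chi^2_d(\cdot)$ the noncentral chi-square law,
\[
\Lambda_n\xrightarrow{d}\frac{\kappa\sigma_\star^2}{\lambda_\star}\,\chi^2_d\Big(\frac{\alpha_\star^2|\mu|^2}{\sigma_\star^2}\Big).
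\]
In particular, $\Lambda_n\xrightarrow{d}(\kappa\sigma_\star^2/\lambda_\star)\chi^2_d$ when $\bA\beta=0$.
\end{itemize}
\end{thm}

\begin{remark}
No moment of $z_{ij}$ beyond the second has to match the Gaussian one. There is no condition on $m$, on the condition number of $\bS$, or on the direction of $\bA$. Thus independent coordinates, moving averages and factor models are all allowed. For $\bT=\bI_p$, the coefficients in the setting of \cite{sc} are typically of size $n^{-1/2}$, so (e) leaves ample room. We do not claim that the exponent $1/4$ is optimal. As in that paper, the model has no intercept, and our proof uses this.
\end{remark}

\subsection{Organization and contributions}
Section \ref{app} applies the result to significance tests. Section \ref{proof} proves the theorems, and the technical lemmas are in the Appendix.

The main new step is Proposition \ref{compare}, a comparison at the scale $n^{-1/2}$. It rests on two observations. First, the contribution of one observation is an even function of its covariate vector, which cancels the third moments to first order. Second, the delocalization of the MLE that the comparison needs can be proved along the comparison itself.

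Besides the plan of \cite{lyz}, we use Lindeberg replacement as in \cite{chat} and the leave-one-out expansion of \cite{ek} and \cite{scc}. The idea of a self-consistent comparison comes from \cite{ky}. We also use the decomposition of the sphere of \cite{rv} and the smooth maximum of \cite{cck13}.

\section{An application to high dimensional significance tests}\label{app}

\subsection{Description of the test problems}
The first problem is to test $H_0:\bA\beta=0$ for one given matrix $\bA$. The second is to test all the hypotheses $\beta_j=0$, $1\le j\le p$, while controlling the probability of any false rejection. We regard $(\alpha_\star,\sigma_\star,\lambda_\star)$ as known. Consistent estimators can be substituted in both procedures.

\subsection{The test procedures}
For the first problem, reject $H_0$ when $\Lambda_n>(\kappa\sigma_\star^2/\lambda_\star)q$, where $q$ is the upper quantile of $\chi^2_d$ at the desired level. By Theorem \ref{main}, this test has asymptotically exact size. Its local power tends to $\rP\{\chi^2_d(\alpha_\star^2|\mu|^2/\sigma_\star^2)>q\}$.

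The second problem involves the far tails of $p$ statistics, which a limit theorem for fixed $d$ does not control. Let $\cN=\{j:\beta_j=0\}$ be nonempty, and put
\[
\tau_j=(\bS^{-1})_{jj}^{-1/2},\qquad M_n=\max_{j\in\cN}\sqrt n\,\tau_j|\hat\beta_j| .
\]
Throughout, $\rP^G$ and $\E^G$ refer to the model with the same $\bT$ and $\beta$ and standard normal $z_{ij}$.

\begin{thm}\label{multi}
Under (a)--(e),
\[
\sup_{t}\big|\rP(M_n\le t)-\rP^G(M_n\le t)\big|\to0 .
\]
Consequently, for every $\varepsilon>0$, the rule that rejects $\beta_j=0$ when $\sqrt n\,\tau_j|\hat\beta_j|>(1+\varepsilon)\sigma_\star\sqrt{2\log p}$ makes no false rejection with probability tending to one. If $\bS$ is diagonal and $\liminf|\cN|/p>0$, then $M_n/\sqrt{2\log p}\to\sigma_\star$ in probability, so this threshold is sharp.
\end{thm}

The proof is in Section \ref{pmulti}.

\section{Proof of the main theorem}\label{proof}
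The argument has three steps.
\begin{description}
\item[Step 1:] Section \ref{trunc} truncates the problem and expresses $\Lambda_n$ through contrasts of a few minimizers.
\item[Step 2:] Section \ref{gauss} finds the limit of these contrasts in the Gaussian case.
\item[Step 3:] Section \ref{nongauss} transfers the limit to the general case.
\end{description}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The constants $C,c>0$ may change from line to line. They do not depend on $n$, $m$, or the laws in (a). We take $n$ large, so that $p\le n/2$. For a random variable $X$ and a number $Y>0$, we write $X\prec Y$ if $\|X\|_{L^q}\le C_{q,\varepsilon}n^\varepsilon Y$ for all $q\ge1$ and $\varepsilon>0$. This relation is preserved by products and by maxima over polynomially many terms.

\subsection{Reduction and truncation}\label{trunc}
Let $V\subset\R^m$ be the range of $\bT^\top$, let $\bP$ be the orthogonal projection onto $V$, and put $t_j=|\bP e_j|$. Then
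\begin{equation}\label{weights}
\sum_{j=1}^mt_j^2=p,\qquad |\theta_j|\le t_j|\theta|\quad(\theta\in V).
\end{equation}
These weights play the role of the column norms in \cite{lyz}. We use $\theta=\bT^\top\beta'\in V$ as the parameter. Its true value is $\theta^*=\bT^\top\beta$, with $|\theta^*|\to\gamma$ and $\|\theta^*\|_\infty=\omega_n$. Let $V'=\{v\in V:v\cdot\theta^*=0\}$, with projection $\bP'$ and dimension $p'$. The matrix
\[
\bU=\bT^\top\bS^{-1}\bA^\top(\bA\bS^{-1}\bA^\top)^{-1/2}
\]
has orthonormal columns $u_1,\dots,u_d\in V$, and $\bU^\top\bT^\top=(\bA\bS^{-1}\bA^\top)^{-1/2}\bA$. So the hypothesis reads $\bU^\top\theta=0$, and $\sqrt n\,\bU^\top\theta^*\to\mu$.

Put $w_i=y_iz_i$ and $\ell(t)=\rho(-t)$. The negative log-likelihood is $\sum_i\ell(w_i\cdot\theta)$. All derivatives of $\ell$ of order at least one are bounded, and $\ell''>0$.

Fix $R>2+(\alpha_\star^2\gamma^2+\kappa\sigma_\star^2)^{1/2}$. Let $\chi$ be a smooth, convex, nondecreasing function that vanishes on $(-\infty,R^2]$ and has slope $1$ on $[4R^2,\infty)$. A \emph{tilt} is a nonrandom vector $s\in V$ with $|s|\le1$. For a matrix $\bW$ with at most $n$ rows $w_i^\top$, define
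\[
L_s(\theta)=\sum_i\ell(w_i\cdot\theta)+n\chi(|\theta|^2)-\sqrt n\,s\cdot\theta,\qquad\theta\in V .
\]
Let $\hth(s)$ be its minimizer of least norm, and write $\hth=\hth(0)$. Since $L_s(\hth(s))\le L_s(0)\le n\log2$, we always have $|\hth(s)|\le C$. Gradients and Hessians are taken in $V$, and inverse Hessians are extended by zero on $V^\perp$.

We call $\bW$ \emph{regular} if
\[
\|\bW\bP\|\le C_0\sqrt n\qquad\text{and}\qquad\nabla^2L_0(\theta)\succeq c_0n\quad\text{for all }\theta\in V .
\]
By Lemma \ref{regular}, $C_0$ and $c_0$ can be fixed so that the design, and every matrix obtained from it by deleting one or two rows, is regular with probability at least $1-Ce^{-cn}$. For regular $\bW$ we also have $\nabla^2L_s\preceq Cn$ and
\begin{equation}\label{hess}
\|\nabla^2L_s(\theta+\Delta)-\nabla^2L_s(\theta)\|\le Cn\big(\|\bW\Delta\|_\infty+|\Delta|\big),\qquad\theta,\Delta\in V .
\end{equation}
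Let $\bG_s=\nabla^2L_s(\hth(s))^{-1}$ if $\bW$ is regular, and $\bG_s=0$ otherwise.

\begin{lemma}\label{apriori}
Let $\bW$ be the design, or the design with one row deleted. Let $\hth^{(i)}(s)$ be the minimizer after row $i$ of $\bW$ is removed. Uniformly in the tilt $s$ and the nonrandom unit vector $v\in V$,
\[
|\hth(s)-\hth^{(i)}(s)|\prec n^{-1/2},\qquad \|\bW\bG_sv\|_\infty\prec n^{-1},\qquad v\cdot\hth(s)-\E\,v\cdot\hth(s)\prec n^{-1/2}.
\]
\end{lemma}
\begin{proof}
Condition on the rows other than $i$. If they are regular, apply Lemma \ref{onerow} with $z=w_i$. Since $\Xi(w_i)=\Xi(z_i)\prec1$ by \eqref{ximoment}, we get the first bound and
\[
w_i\cdot\bG_sv\prec n^{-1},\qquad v\cdot(\hth(s)-\hth^{(i)}(s))\prec n^{-1}.
\]
On the complementary event, which is exponentially unlikely, all these quantities are bounded by $C$. Taking the maximum over $i$ gives the second bound. If $\E_i$ is the conditional expectation given the first $i$ rows, then
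\[
v\cdot\hth(s)-\E\,v\cdot\hth(s)=\sum_i(\E_i-\E_{i-1})\,v\cdot(\hth(s)-\hth^{(i)}(s)).
\]
Lemma \ref{burk} gives the third bound.
\end{proof}

For the full design put
\[
b(s)=\sqrt n\,\bU^\top\hth(s),\qquad b=b(0),\qquad\bQ=n\bU^\top\bG_0\bU .
\]
On the regular event, $c\bI_d\preceq\bQ\preceq C\bI_d$.

\begin{lemma}\label{quad}
We have $b(u_k)-b=\bQ e_k+o_P(1)$ for $1\le k\le d$. If $b=O_P(1)$ and $\rP(|\hth|\le R-1)\to1$, then $\Lambda_n=b^\top\bQ^{-1}b+o_P(1)$.
\end{lemma}
\begin{proof}
We work on the regular event. For $r\in\R^d$ put $\Delta_r=\sqrt n\,\bG_0\bU r$. By Lemma \ref{apriori}, there is $Y\prec1$ with $\|\bW\Delta_r\|_\infty+|\Delta_r|\le Y|r|/\sqrt n$ for all $r$. Hence \eqref{hess} gives
\[
|\nabla L_0(\hth+\Delta_r)-\sqrt n\,\bU r|\le CY^2|r|^2,\qquad
\big|L_0(\hth+\Delta_r)-L_0(\hth)-\tfrac12r^\top\bQ r\big|\le CY^3|r|^3n^{-1/2}.
\]
For $r=e_k$, strong convexity yields $|\hth(u_k)-\hth-\Delta_r|\le CY^2/n$. This is the first claim.

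Now take $r=-\bQ^{-1}b$. Then $\hth+\Delta_r$ lies in $V_0=\{\theta\in V:\bU^\top\theta=0\}$. At this point, the component of $\nabla L_0$ along $V_0$ has norm at most $CY^2|r|^2$. So the minimizer $\theta^0$ of $L_0$ on $V_0$ satisfies
\[
|\theta^0-\hth-\Delta_r|\le CY^2|r|^2/n,\qquad |L_0(\theta^0)-L_0(\hth+\Delta_r)|\le CY^4|r|^4/n .
\]
With probability tending to one, $\hth$ and $\theta^0$ lie in the open ball of radius $R$, where the penalty vanishes. By convexity they are then the unrestricted and the restricted MLE. Thus $\Lambda_n=2(L_0(\theta^0)-L_0(\hth))$, and the second claim follows.
\end{proof}

\subsection{The proof in the Gaussian case}\label{gauss}
Let the $z_{ij}$ be standard normal. By Lemma \ref{known} and the choice of $R$, $\hth$ is the MLE with probability tending to one, and
\begin{equation}\label{first}
|\hth|^2\to\alpha_\star^2\gamma^2+\kappa\sigma_\star^2,\qquad \hth\cdot\theta^*\to\alpha_\star\gamma^2\qquad\text{in probability}.
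\end{equation}
The law of $(\hth,\bG_0)$ is invariant under the orthogonal maps of $V$ that fix $\theta^*$. So the direction of $\bP'\hth$ is uniform in $V'$, and it is independent of $(|\bP'\hth|,\hth\cdot\theta^*)$. Moreover $n|\bP'\hth|^2/p'\to\sigma_\star^2$ in probability, and $\bU^\top\bP'\bU\to\bI_d$. Therefore
\begin{equation}\label{blimit}
b\xrightarrow{d}N(\alpha_\star\mu,\sigma_\star^2\bI_d).
\end{equation}

Next we show that
\begin{equation}\label{qlimit}
\bQ\to(\lambda_\star/\kappa)\bI_d\qquad\text{in probability}.
\end{equation}
Choose an orthonormal $d$-frame $\bU'$ in $V'$ with $\|\bU-\bU'\|\to0$. Replacing $\bU$ by $\bU'$ changes $\bQ$ by $o(1)$. By invariance, we may then take $\bU'$ uniformly distributed and independent of the data. Conditioning on the data shows that
\[
\bQ=q_n\bI_d+o_P(1),\qquad q_n=n\,{\rm tr}(\bP'\bG_0)/p',
\]
and that $\sqrt n\,\bU'^\top\hth$ is asymptotically $N(0,\sigma_\star^2\bI_d)$ and independent of $q_n$. With probability tending to one, $q_n\in[c,C]$.

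Let $q$ be a subsequential limit in law of $q_n$, and let $v$ be the first column of $\bU'$. The hypothesis $v\cdot\theta=0$ is true. By Lemma \ref{quad}, its likelihood ratio statistic converges along the subsequence to $\sigma_\star^2\chi_1^2/q$, with $q$ independent of $\chi^2_1$. By Lemma \ref{known}, the limit also has the law of $(\kappa\sigma_\star^2/\lambda_\star)\chi^2_1$. Comparing two moments gives $\E q^{-1}=\kappa/\lambda_\star$ and $\E q^{-2}=(\kappa/\lambda_\star)^2$. Hence $q=\lambda_\star/\kappa$, which proves \eqref{qlimit}.

\subsection{The proof in the non-Gaussian case}\label{nongauss}

\begin{prop}\label{compare}
Let $\cS$ be a set of at most $d+1$ tilts containing $0$, and let $\cV$ be a set of at most $d$ nonrandom unit vectors in $V$. Put ${\bf b}=(\sqrt n\,v\cdot\hth(s))_{v\in\cV,s\in\cS}$. Let $\Phi$ be a smooth function whose partial derivatives of orders $1$ to $6$ are bounded by a constant. Then, for every $\varepsilon>0$,
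\[
\big|\E\,\Phi({\bf b},|\hth|^2)-\E^G\Phi({\bf b},|\hth|^2)\big|\le C_\varepsilon n^\varepsilon\big(\sqrt n\,\omega_n^2+n^{-1/2}\big).
\]
\end{prop}

By (e), the right side tends to zero for small $\varepsilon$. We prove the proposition in Steps 1--3 below, replacing one observation at a time.

\subsubsection{Step 1: The contribution of one observation}
Fix a row and condition on the matrix $\bW$ of the other $n-1$ rows. Suppose that $\bW$ is regular. Let $\theta^-(s)$ and $\bG_s$ be the minimizer and the inverse Hessian for $\bW$. Let $\Phi^-$ be the value of the test function for $\bW$, and $\Phi(z)$ its value after the row $z\in\R^m$ is added. Put
\[
f(z)=\rho'(z\cdot\theta^*)\big(\Phi(z)-\Phi^-\big).
\]
The added row is $y_iz_i$, and $\rho'(t)+\rho'(-t)=1$. So by (c), the conditional expectation of the test function equals
\begin{equation}\label{even}
\Phi^-+\E\big[f(z_i)+f(-z_i)\big].
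\end{equation}

Define the following quantities, which depend only on $\bW$:
\[
a_j=|\theta_j^*|+\sum_{s\in\cS}|\theta_j^-(s)|+\frac{t_j}{\sqrt n},\qquad
h_j=a_j+n\sum_{v,s}|(\bG_sv)_j|,\qquad
\Xi_0=1+n\max_{v,s}\|\bW\bG_sv\|_\infty .
\]
By \eqref{weights} and $\|\bG_s\|\le C/n$,
\begin{equation}\label{ah}
|a|+|h|\le C,\qquad a_j\le h_j\le C\sqrt n\,a_j .
\end{equation}
Let $\Xi(z)$ be the quantity \eqref{xi}, maximized over $s\in\cS$. For a list $I=(j_1,\dots,j_r)$ of coordinates, repetitions allowed, write
\[
\partial_I=\partial_{z_{j_1}}\cdots\partial_{z_{j_r}},\qquad a_I=\prod_ka_{j_k},\qquad h_I=\sum_kh_{j_k}a_{I\setminus k},
\]
where $I\setminus k$ is the list without its $k$th term and $a_\emptyset=1$.

By Lemmas \ref{onerow} and \ref{deriv}, each argument $X(z)$ of $\Phi$ satisfies
\[
|X(z)-X^-|\le C\Xi^2n^{-1/2},\qquad|\partial_IX(z)|\le C(\Xi_0\Xi)^Cn^{-1/2}h_I\quad(1\le r\le6).
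\]
By \eqref{ah}, $n^{-1/2}h_I\le Ca_I$. In each term of the chain rule we keep the bound $n^{-1/2}h_I$ for one factor and use $Ca_I$ for the others. Also $|\partial_I\rho'(z\cdot\theta^*)|\le Ca_I$. Hence, for all $z\in\R^m$,
\begin{equation}\label{fbound}
|\partial_If(z)|\le C\big(\Xi_0\Xi(z)\big)^Cn^{-1/2}h_I\qquad(1\le r\le6).
\end{equation}

\subsubsection{Step 2: Cancellation of the third moments}
A direct third order expansion would give a total error of order $\sqrt n\|a\|_\infty$, which does not tend to zero. We use instead that \eqref{even} is even in $z_i$.

Let $\nu_j$ and $\lambda_j$ be the even and odd parts of the law of $z_{ij}$. For $t\in[-1,1]$, $\nu_j+t\lambda_j$ is a mixture of the laws of $z_{ij}$ and $-z_{ij}$, so it satisfies (a). Put
\[
J(t)=\int f\,d\bigotimes_{j}(\nu_j+t\lambda_j).
\]
Then $\E[f(z_i)+f(-z_i)]=J(1)+J(-1)$, and
\[
|J(1)+J(-1)-2J(0)|\le\sup_{|t|\le1}|J''(t)| .
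\]
The derivative $J''(t)$ is a sum over pairs $j\ne k$ of integrals of $f$ in which coordinates $j$ and $k$ carry the signed measures $\lambda_j$ and $\lambda_k$. These measures annihilate polynomials of degree at most two. Apply Taylor's formula at $0$ in both coordinates. Only the remainder survives, and it is at most $|z_j|^3|z_k|^3\sup|\partial_j^3\partial_k^3f|$. Here the supremum is over values of the two coordinates between $0$ and $z_j$, $z_k$.

On this range, $\Xi\le\Xi(z^0)+C|z_j|+C|z_k|$, where $z^0$ has both coordinates set to zero. So \eqref{fbound}, \eqref{ximoment} and \eqref{ah} give
\[
|J''(t)|\le\frac{C(\Xi_0\log n)^C}{\sqrt n}\sum_{j,k}h_ja_j^2a_k^3\le\frac{C(\Xi_0\log n)^C}{\sqrt n}\|a\|_\infty^2 .
\]

The laws $\nu_j$ have the same first three moments as $N(0,1)$. Replace them by $N(0,1)$ one at a time and expand to fourth order. For a standard normal vector $g$, the same estimates give
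\[
|J(0)-\E f(g)|\le\frac{C(\Xi_0\log n)^C}{\sqrt n}\sum_jh_ja_j^3\le\frac{C(\Xi_0\log n)^C}{\sqrt n}\|a\|_\infty^2 .
\]

If $\bW$ is not regular, changing the row changes the test function by at most $C\sqrt n$. Altogether, replacing one observation by a Gaussian one changes $\E\,\Phi$ by at most
\begin{equation}\label{step}
Cn^{-1/2}\,\E\big[1_{\{\bW\ {\rm regular}\}}(\Xi_0\log n)^C\|a\|_\infty^2\big]+Ce^{-cn}.
\end{equation}
By Lemma \ref{apriori}, $\Xi_0\prec1$. It remains to bound $\|a\|_\infty$.

\subsubsection{Step 3: Delocalization along the comparison}
For $0\le k\le n$, consider the design whose first $k$ observations have the given laws and whose other observations are Gaussian. Each such design satisfies Definition \ref{def}, so all the bounds above hold uniformly in $k$. Let $\hth_k$ be its untilted minimizer, and put
\[
D_k=\sup_{v\in V',\,|v|=1}\big|\E\sqrt n\,v\cdot\hth_k\big| .
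\]
For $v\in V'$, the reflection $\bI-2vv^\top$ preserves $V$, $\theta^*$ and the Gaussian design. Hence $D_0=0$.

Suppose that $D_k\le1$. By Lemma \ref{apriori}, $v\cdot\hth_k\prec n^{-1/2}$ uniformly over unit vectors $v\in V'$. Since $|\bP'e_j|\le t_j\le1$, \eqref{weights} gives, for $q\ge2$,
\[
\E\|\bP'\hth_k\|_\infty^q\le\sum_j\E|\bP'e_j\cdot\hth_k|^q\le p\sup_{v\in V',\,|v|=1}\E|v\cdot\hth_k|^q .
\]
As $q$ is arbitrary, $\|\bP'\hth_k\|_\infty\prec n^{-1/2}$. The vector $\hth_k-\bP'\hth_k$ is a bounded multiple of $\theta^*$, by (d). Therefore $\|\hth_k\|_\infty\prec\omega_n+n^{-1/2}$.

Now delete row $k+1$. Lemma \ref{apriori} gives $|\theta^-(0)-\hth_k|\prec n^{-1/2}$. On the regular event, strong convexity gives $|\theta^-(s)-\theta^-(0)|\le Cn^{-1/2}$. Thus $\|a\|_\infty\prec\omega_n+n^{-1/2}$ on that event. By \eqref{step}, the passage from $k$ to $k+1$ changes $\E\,\Phi$ by at most
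\begin{equation}\label{inc}
C_\varepsilon n^{\varepsilon-1/2}(\omega_n^2+n^{-1}).
\end{equation}

Apply this to the test function $\sqrt n\,v\cdot\hth$ with $v\in V'$. It shows that $D_{k+1}-D_k$ is at most \eqref{inc} whenever $D_k\le1$. For $\varepsilon<\min(2\delta,1/2)$, the sum of $n$ such increments tends to zero. By induction, $D_k\le1$ for all $k$ when $n$ is large. So \eqref{inc} holds for every $k$ and every test function in Proposition \ref{compare}. Summing over $k$ proves the proposition. \qed

\subsubsection{Step 4: Completion of the proof of Theorem \ref{main}}
Apply Proposition \ref{compare} to smooth compactly supported functions of $|\hth|^2$ and $\hth\cdot\theta^*$. The latter is a bounded multiple of $\sqrt n\,v\cdot\hth$ for a unit vector $v\in V$. We find that \eqref{first} holds in the general model. In particular, $|\hth|\le R-1$ with probability tending to one. On the regular event, $\hth$ is then a strict local minimizer of the convex negative log-likelihood. So it is the unique MLE, $\hth=\bT^\top\hat\beta$, and (i) follows from \eqref{first}.

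Next take $\cV=\{u_1,\dots,u_d\}$ and $\cS=\cV\cup\{0\}$. By Section \ref{gauss} and Lemma \ref{quad}, in the Gaussian model $b$ satisfies \eqref{blimit} and $b(u_k)-b\to(\lambda_\star/\kappa)e_k$ in probability. Proposition \ref{compare} transfers both statements to the general model. The first is (ii). The second, with Lemma \ref{quad}, gives \eqref{qlimit} in the general model. Hence
\[
\Lambda_n=\frac{\kappa}{\lambda_\star}|b|^2+o_P(1),
\]
and (iii) follows. \qed

\subsection{The proof of Theorem \ref{multi}}\label{pmulti}
For $j\in\cN$, the vector $v_j=\tau_j\bT^\top\bS^{-1}e_j$ is a unit vector in $V'$. Let $\cV=\{\pm v_j:j\in\cN\}$, $\cS=\{0\}$ and $b_v=\sqrt n\,v\cdot\hth$. By Step 4, $M_n=\max_vb_v$ with probability tending to one, in both models.

Put $B=\log^2n$. Let $\varphi$ be a smooth function with values in $[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define
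\[
\Phi({\bf b})=\varphi\Big(\log\sum_ve^{Bb_v}-Bt\Big),\qquad\pi_v({\bf b})=\frac{e^{Bb_v}}{\sum_{v'}e^{Bb_{v'}}} .
\]
From $\partial_{v'}\pi_v=B\pi_v(1_{v=v'}-\pi_{v'})$ we obtain, by induction on $r$,
\[
\sum_{v_2,\dots,v_r}|\partial_{v_1}\cdots\partial_{v_r}\Phi|\le CB^r\pi_{v_1}\qquad(1\le r\le6).
\]

We repeat Step 1 with
\[
h_j^v=a_j+n|(\bG_0v)_j|,\qquad h_j=\sum_v\pi_v({\bf b}^-)h_j^v ,
\]
where ${\bf b}^-$ is computed without the row. The bounds \eqref{ah} hold for every $h^v$, hence for $h$. We claim that
\begin{equation}\label{soft}
\sum_v\pi_v({\bf b}(z))h_j^v\le C\Xi^4h_j .
\end{equation}
By Lemma \ref{onerow}, $\|{\bf b}(z)-{\bf b}^-\|_\infty\le C_1\Xi^2/\sqrt n$. If $C_1B\Xi^2\le\sqrt n$, then $\pi_v({\bf b}(z))\le e^2\pi_v({\bf b}^-)$. Otherwise $\Xi^4\ge\sqrt n$, and $h_j^v\le C\sqrt n\,a_j\le C\Xi^4h_j$. This proves \eqref{soft}.

The chain rule now gives \eqref{fbound} with an extra factor $B^6$. Since $|\cV|\le2p$, the bounds \eqref{ximoment} and $\Xi_0\prec1$ still hold. We already know that $D_k\le1$ for all $k$. So Steps 2 and 3 give $\E\,\Phi-\E^G\Phi\to0$, uniformly in $t$. Finally,
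\[
0\le B^{-1}\log\sum_ve^{Bb_v}-\max_vb_v\le B^{-1}\log(2p),
\]
and therefore
\[
\rP^G(M_n\le t-C/\log n)-o(1)\le\rP(M_n\le t)\le\rP^G(M_n\le t+C/\log n)+o(1).
\]

In the Gaussian model, $\max_vb_v$ has the law of
\[
\varsigma_n\frac{\sqrt{p'}}{|g|}\max_{j\in\cN}|v_j\cdot g| .
\]
Here $g$ is standard normal in $V'$, and $\varsigma_n=\sqrt{n/p'}\,|\bP'\hth|$ is independent of $g$ and tends to $\sigma_\star$ in probability. Dropping the factor $\sqrt{p'}/|g|$ causes an error $o_P(1/\log n)$. By Lemma \ref{anti}, applied conditionally on $\varsigma_n$, every interval of length $C/\log n$ has probability $o(1)$, uniformly in its position. This proves the first assertion.

The other two assertions hold in the Gaussian model. One follows from a union bound. For the other, the $v_j$ are orthonormal when $\bS$ is diagonal. The first assertion transfers both to the general model. \qed

\section{Appendix}

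\subsection{Estimates for one added row}
In this subsection $\bW$ is a nonrandom regular matrix with at most $n-1$ rows, $s$ is a tilt, and $\cV$ is a set of at most $2p$ unit vectors in $V$. Let $L$ be the objective for $\bW$, $\theta^-$ its minimizer, and $\bG=\nabla^2L(\theta^-)^{-1}$. Let $\bW_z$ be $\bW$ with the row $z^\top$ added. Let $\theta(z)$ and $\bG(z)$ be the corresponding minimizer and inverse Hessian. By the implicit function theorem, $\theta(z)$ is smooth on $\R^m$. Put
\begin{equation}\label{xi}
\Xi(z)=1+\frac{|\bP z|}{\sqrt n}+\sqrt n\,\|\bW\bG z\|_\infty+n\max_{v\in\cV}|z\cdot\bG v| .
\end{equation}
Then $\Xi-1$ is a seminorm, and $\Xi(e_j)\le C$. The last two terms are maxima of $O(n)$ linear forms in $z$ whose coefficient vectors have bounded norm. Also $|\bP z|^2$ is a sum of $p$ squares of such forms. Hence, if $\zeta$ has independent centered entries with $\E\exp(\zeta_j^2/K^2)\le2$, then
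\begin{equation}\label{ximoment}
\|\Xi(\zeta)\|_{L^q}\le C_q\sqrt{\log n}\qquad(q\ge1).
\end{equation}

\begin{lemma}\label{onerow}
For all $z\in\R^m$ and $v\in\cV$,
\begin{gather*}
|\theta(z)-\theta^-|\le C\Xi n^{-1/2},\qquad|v\cdot(\theta(z)-\theta^-)|\le C\Xi^2n^{-1},\\
|z\cdot\bG(z)v|\le C\Xi^3n^{-1},\qquad|\bG(z)v-\bG v|\le C\Xi^4n^{-3/2}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $\nabla L(\theta(z))=u\bP z$, where $u=-\ell'(z\cdot\theta(z))\in(0,1)$. Strong convexity gives the first bound. By \eqref{hess},
\[
|\nabla L(\theta^-+u\bG z)-u\bP z|\le Cn\big(\|\bW\bG z\|_\infty+|\bG z|\big)|\bG z|\le C\Xi^2 .
\]
Strong convexity then gives $|\theta(z)-\theta^--u\bG z|\le C\Xi^2/n$. This implies the second bound, and also $\|\bW(\theta(z)-\theta^-)\|_\infty\le C\Xi^2n^{-1/2}$.

Put $\widetilde\bG=\nabla^2L(\theta(z))^{-1}$. By \eqref{hess} again, $\|\widetilde\bG-\bG\|\le C\Xi^2n^{-3/2}$. Hence $|z\cdot\widetilde\bG v|\le C\Xi^3/n$. With $l=\ell''(z\cdot\theta(z))\in(0,1/4]$, the Sherman--Morrison formula reads
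\[
\bG(z)v=\widetilde\bG v-\frac{l\,(z\cdot\widetilde\bG v)}{1+l\,z\cdot\widetilde\bG z}\,\widetilde\bG z .
\]
It gives $|z\cdot\bG(z)v|\le|z\cdot\widetilde\bG v|$. Since $|\widetilde\bG z|\le C\Xi n^{-1/2}$, it also gives the last bound.
\end{proof}

\begin{lemma}\label{deriv}
Let $v\in\cV$, and suppose that
\[
a_j\ge|\theta_j^-|+t_j/\sqrt n,\qquad h_j\ge a_j+n|(\bG v)_j|,\qquad\Xi_0\ge1+n\|\bW\bG v\|_\infty .
\]
Then, for all $z\in\R^m$ and all lists $I=(j_1,\dots,j_r)$ with $1\le r\le6$,
\[
|\partial_I\theta(z)|\le C\Xi^Cn^{-1/2}a_I,\qquad|\sqrt n\,v\cdot\partial_I\theta(z)|\le C\Xi_0\Xi^Cn^{-1/2}h_I .
\]
The first bound also holds for $|\partial_I(|\theta(z)|^2)|$.
\end{lemma}
\begin{proof}
Write $X\lesssim Y$ for $X\le C\Xi^CY$. Let $\eta=\bW_z\theta(z)$, and let $e$ be the coordinate vector of the added row. We prove by induction on $r$ that
\begin{equation}\label{ind}
|\partial_I\theta|\lesssim n^{-1/2}a_I,\qquad|\partial_I\eta|\lesssim a_I .
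\end{equation}
Since $\bW_z$ is affine in $z$,
\[
\partial_I\eta=\bW_z\partial_I\theta+\xi_Ie,\qquad\xi_I=\sum_{k=1}^r(\partial_{I\setminus k}\theta)_{j_k}.
\]
For $r=1$, Lemma \ref{onerow} and \eqref{weights} give $|\theta_j(z)|\le|\theta^-_j|+C\Xi t_jn^{-1/2}\lesssim a_j$. For $r>1$, the induction hypothesis gives $|(\partial_{I\setminus k}\theta)_{j_k}|\le t_{j_k}|\partial_{I\setminus k}\theta|\lesssim a_I$. In both cases $|\xi_I|\lesssim a_I$.

Put $\psi(\theta)=\chi(|\theta|^2)$. Its derivatives of orders $2$ to $7$ are bounded multilinear forms, uniformly in the dimension. The minimizer satisfies
\[
\bP\bW_z^\top\ell'(\eta)+n\nabla\psi(\theta)=\sqrt n\,s,
\]
where $\ell'$ acts entrywise. Apply $\partial_I$ and collect the terms that contain $\partial_I\theta$. This gives
\begin{equation}\label{formula}
\partial_I\theta=-\bG(z)\Big[\bW_z^\top\zeta+\zeta'+\sum_{k=1}^r\zeta_ke_{j_k}\Big],
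\end{equation}
where
\begin{gather*}
\zeta=\ell''(z\cdot\theta)\xi_Ie+\sum_{\Pi}\ell^{(|\Pi|+1)}(\eta)\prod_{B\in\Pi}\partial_B\eta,\\
\zeta'=n\sum_\Pi\nabla^{|\Pi|+1}\psi(\theta)\big[(\partial_B\theta)_{B\in\Pi}\big],\qquad\zeta_k=\partial_{I\setminus k}\,\ell'(z\cdot\theta(z)).
\end{gather*}
The sums run over partitions $\Pi$ of the positions in $I$ into at least two blocks, and products of vectors are entrywise.

The $\ell^1$ norm of a product of two or more vectors is at most the product of their Euclidean norms. So the induction hypothesis gives
\[
\|\zeta\|_1\lesssim a_I,\qquad|\zeta'|\lesssim a_I,\qquad|\zeta_k|\lesssim a_{I\setminus k}.
\]
Now use $\|\bG(z)\|\le C/n$, $\bG(z)=\bG(z)\bP$, $\|\bW_z\bP\|\lesssim\sqrt n$ and $|\bP e_j|\le\sqrt n\,a_j$ in \eqref{formula}. We obtain the first bound in \eqref{ind}, and then the second. The bound for $|\theta|^2$ follows from the Leibniz rule and $|\theta|\le C$.

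Finally, Lemma \ref{onerow} and \eqref{weights} give
\[
\|\bW_z\bG(z)v\|_\infty\lesssim\Xi_0/n,\qquad|(\bG(z)v)_j|\lesssim|(\bG v)_j|+t_jn^{-3/2}\le h_j/n .
\]
Taking the inner product of \eqref{formula} with $v$, we get
\[
|v\cdot\partial_I\theta|\le\|\bW_z\bG(z)v\|_\infty\|\zeta\|_1+|\bG(z)v||\zeta'|+\sum_k|(\bG(z)v)_{j_k}||\zeta_k|\lesssim\Xi_0h_I/n.\qedhere
\]
\end{proof}

\subsection{List of necessary lemmas}

\subsubsection{A lemma that needs proof}

\begin{lemma}\label{regular}
There are constants $C_0,c_0>0$ such that, with probability at least $1-Ce^{-cn}$, the design and all matrices obtained from it by deleting at most two rows are regular.
\end{lemma}
\begin{proof}
The signs $y_i$ do not affect $\|\bW\bP\|$ or $|w_i\cdot v|$, so we work with the $z_i$. By Lemma \ref{norm}, we may assume $\|\bW\bP\|\le C_0\sqrt n$. For $\varepsilon_0,x>0$ we then have:
\begin{equation}\label{count}
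\text{if $v\in V$ and $|v|\le x\sqrt{\varepsilon_0}/C_0$, then at most $\varepsilon_0n$ indices have $|z_i\cdot v|>x$.}
\end{equation}
By the Paley--Zygmund inequality, there is $\varepsilon_0\in(0,1/8]$, depending only on $K$, with $\rP(|z_i\cdot v|\ge1/2)\ge4\varepsilon_0$ for all unit vectors $v$. Put $\varsigma=\sqrt{\varepsilon_0}/(12C_0)$. Let $\tau\in(0,1/2)$ be a small constant, chosen below. We claim that, outside an event of probability $Ce^{-cn}$,
\begin{equation}\label{spread}
\text{every unit vector $v\in V$ has $|z_i\cdot v|\ge\tau/2$ for at least $\varepsilon_0n$ indices.}
\end{equation}
Call a unit vector $v\in V$ \emph{compressible} if its coordinates of modulus at most $\tau$ have Euclidean norm less than $\varsigma$.

A unit vector in $V$ has at most $\tau^{-2}$ coordinates of modulus larger than $\tau$. By \eqref{weights}, they lie in the set $\{j:t_j>\tau\}$, which has at most $p\tau^{-2}$ elements. So the compressible vectors contain a $3\varsigma$-net of themselves whose size is polynomial in $n$. By Hoeffding's inequality, outside an event of probability $Ce^{-cn}$, every net point has $|z_i\cdot v|\ge1/2$ for at least $2\varepsilon_0n$ indices. Now \eqref{count} with $x=1/4$ gives \eqref{spread} for all compressible vectors.

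If $v$ is not compressible, condition on the entries of $z_i$ at the large coordinates of $v$. The Berry--Esseen theorem gives $\rP(|z_i\cdot v|\le\tau)\le C\tau/\varsigma$. So the probability that $|z_i\cdot v|\le\tau$ for at least $3n/4$ indices is at most $2^n(C\tau/\varsigma)^{3n/4}$. These vectors contain a net of themselves of mesh $\tau\sqrt{\varepsilon_0}/(2C_0)$ and size at most $(C/\tau)^{n/2}$, because $p\le n/2$. For small $\tau$, the product of the two bounds is at most $e^{-n}$. Since $n/4\ge2\varepsilon_0n$, \eqref{count} with $x=\tau/2$ completes the proof of \eqref{spread}.

If $|\theta|\ge2R$, the penalty alone has Hessian at least $2n$. If $|\theta|\le2R$, there is a constant $B_0$ such that at most $\varepsilon_0n/2$ indices have $|w_i\cdot\theta|>B_0$. So, even after two rows are deleted, every unit vector $v\in V$ satisfies
\[
v^\top\nabla^2L_0(\theta)v\ge(\varepsilon_0n/2-2)\,\frac{\tau^2}{4}\min_{|t|\le B_0}\ell''(t)\ge c_0n.\qedhere
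\]
\end{proof}

\subsubsection{Existing lemmas}

\begin{lemma}[\citealp{cs,scc,sc,zsc}]\label{known}
Assume (b)--(d) with standard normal $z_{ij}$. Then the MLE exists with probability tending to one, and in probability
\[
\hat\beta^\top\bS\beta\to\alpha_\star\gamma^2,\qquad\hat\beta^\top\bS\hat\beta\to\alpha_\star^2\gamma^2+\kappa\sigma_\star^2 ,
\]
where $\sigma_\star,\lambda_\star>0$. If $d=1$ and $\bA\beta=0$, then $\Lambda_n\xrightarrow{d}(\kappa\sigma_\star^2/\lambda_\star)\chi^2_1$.
\end{lemma}
The cited papers test a single coordinate. A linear change of parameters puts any hypothesis with $d=1$ in that form.

\begin{lemma}[\citealp{burk}]\label{burk}
For martingale differences $X_k$ and $q\ge2$, $\|\sum_kX_k\|_{L^q}\le C_q(\sum_k\|X_k\|_{L^q}^2)^{1/2}$.
\end{lemma}

\begin{lemma}[\citealp{ver}, Theorem 4.6.1]\label{norm}
Let an $n\times p$ matrix have independent, centered, isotropic rows of sub-Gaussian norm at most $K'$. Then its norm is at most $\sqrt n+CK'^2(\sqrt p+t)$ with probability at least $1-2e^{-t^2}$.
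\end{lemma}

\begin{lemma}[\citealp{cck14}, Corollary 2.1]\label{anti}
Let $(X_j)$ be a centered Gaussian vector with unit variances, and put $M=\max_j|X_j|$. Then $\sup_t\rP(|M-t|\le\varepsilon)\le4\varepsilon(\E M+1)$.
\end{lemma}

\end{document}
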